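\documentclass{article}
\usepackage{amssymb,amsthm,amsmath}
\theoremstyle{definition}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{exm}[thm]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Cok}{\operatorname{Cok}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\vol}{\operatorname{vol}}

\begin{document}

\title{A Short Proof of the Riemann-Roch Inequality\\ for Tropical Abelian Surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give an elementary proof of Sumi's Riemann-Roch inequality for tropical abelian surfaces, including the exact values of both sides. A maximum principle bounds the rank of a divisor, and an average over translations gives its self-intersection number. We also recover the polyhedral description of the space of theta functions.
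\end{abstract}

\section{Introduction}

In tropical geometry, algebraic varieties are replaced by polyhedral spaces, and much of the theory of divisors survives the replacement. For example, the formula
\[ r(D)-r(K-D)=\deg D-g+1 \]
holds on finite graphs by Baker-Norine \cite{BN}, and on compact tropical curves by Gathmann-Kerber \cite{GK} and Mikhalkin-Zharkov \cite{MZ}.

In higher dimensions, Cartwright \cite{C} defined a number $h^{0}(X,D)$ by asking how many points can be imposed on an effective divisor equivalent to $D$. For surfaces he conjectured the inequality that remains of the classical Riemann-Roch formula when $h^{1}$ is dropped. Sumi \cite{S} proved it for tropical abelian surfaces. The purpose of this paper is to give a simpler proof of his theorem.

\begin{thm}[Corollary \ref{RR}]\label{introRR}
Every divisor $D$ on a two-dimensional tropical torus $X$, in particular on a tropical abelian surface, satisfies
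\[ h^{0}(X,D)+h^{0}(X,-D)\geq \frac12 D^{2}. \]
\end{thm}

Like Sumi, we compute the terms exactly and in every dimension. A divisor $D$ on $X=\R^{n}/\Lambda$ is defined by a function on $\R^{n}$ which is the sum of a periodic function and a polynomial
\[ P(x)=\tfrac12\,x\cdot Qx+\alpha\cdot x . \]
The symmetric matrix $Q$ represents the Chern class of $D$ and restricts to a map $q\colon\Lambda\to\Z^{n}$.

\begin{thm}[Theorems \ref{rank} and \ref{space}]
If $Q$ is positive semidefinite and $\alpha\in\im Q+\Z^{n}$, then $h^{0}(X,D)$ is the order of the torsion subgroup of $\Cok q$, and the theta functions for $D$ form a convex polyhedron of this dimension. Otherwise there is no theta function and $h^{0}(X,D)=0$.
\end{thm}

\begin{thm}[Theorem \ref{self}]
On any tropical torus, $\frac{1}{n!}D^{n}$ equals the integer $\det q$.
\end{thm}

These results are due to Sumi, who states the last one for abelian varieties. Our proof differs from his in two places.

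The first is the upper bound for $h^{0}$. In \cite{S}, all theta functions are classified by the Legendre transform, the semidefinite case is reduced to the definite one, and a generic configuration of points is treated by finding a cycle in a graph and counting dimensions. We only look at a point where $\Theta-P$ is maximal. A theta function $\Theta$ cannot have a corner there, and the gradient of $P$ there must be integral (Lemma \ref{max}). This gives the upper bound and all the vanishing statements at once, with explicit points.

The second is the self-intersection number. In \cite{S}, it is computed on a product of circles, carried to principal polarizations through a family of tori, then to all polarizations by a finite covering, and then to all divisors by a polynomial identity. We average the intersection number over all translates of $D$ and apply the Cauchy-Binet formula. There are no cases, and no polarization is used.

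The other steps are taken from earlier work, and are proved again here. Lemma \ref{quad} is due to Mikhalkin-Zharkov \cite{MZ}. The functions $\Theta_{i}$ and the determinant giving the lower bound for $h^{0}$ are Sumi's; the determinant is an instance of the tropical Cramer rule \cite{RST}. Section \ref{secspace}, which is not needed for Theorem \ref{introRR}, is a condensed form of Sumi's polyhedrality argument. From tropical geometry we assume only the definitions of divisors and of their intersection numbers.

Related formulas have been proved with tropical cohomology. In the cohomology ring of a torus, described by Gross-Shokrieh \cite{GrS}, the top power of a Chern class is a calculation in exterior algebra; to obtain $D^{n}$ from it, one also needs the comparison of cup products with intersections of cycles. Ghosh-Shokrieh \cite{GhS} deduce $h^{0}(X,D)=D^{n}/n!$ for ample $D$ from a cohomological Fourier-Mukai transform, and a Cauchy-Binet formula occurs in their calculation too. Tsutsui \cite{T} proves a Riemann-Roch formula on compact integral affine manifolds with a Hessian form, in which the left-hand side is a signed count of intersection points of two Lagrangian sections. For the section defined by $P$ and the zero section, these are the points where $\nabla P$ is integral. Lemma \ref{max} relates the same points directly to Cartwright's $h^{0}$.

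\section{Tropical Tori}

Throughout, $X=\R^{n}/\Lambda$ is a tropical torus: $\Lambda$ is a lattice of rank $n$, and the integral structure comes from $\Z^{n}$. \emph{Periodic} means $\Lambda$-periodic. We use the Euclidean inner product to regard slopes as vectors and to measure volumes, and we put $V:=\vol(X)$.

\subsection{Divisors on tropical tori}

We first recall the terminology of \cite{M,MZ,S}. An affine function is \emph{$\Z$-affine} if its slope lies in $\Z^{n}$. A real-valued function is \emph{regular} if it is locally a maximum of finitely many $\Z$-affine functions, and \emph{rational} if it is locally a difference of regular functions. Regular functions on $\R^{n}$ are convex.

For a rational function $f$, the points near which $f$ is not affine form a weighted polyhedral complex $D(f)$ of codimension one. If a facet has primitive integral normal $\nu$, its weight is the integer $w$ such that $\nabla f$ jumps by $w\nu$ when the facet is crossed in the direction $\nu$.

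\begin{dfn}
A \emph{divisor} on $X$ is a weighted complex given locally as $D(f_{i})$, where the $f_{i}$ are rational functions whose differences are locally $\Z$-affine. It is \emph{effective} if the $f_{i}$ are regular. We write $|D|$ for the set of effective divisors of the form $D+D(g)$, with $g$ a rational function on $X$.
\end{dfn}

\begin{lem}[cf.\ {\cite[Section 5]{MZ}}]\label{quad}
The pull-back of a divisor $D$ to $\R^{n}$ is $D(f)$ for a rational function $f$. There are a symmetric matrix $Q$ with $Q\Lambda\subset\Z^{n}$ and a vector $\alpha\in\R^{n}$ such that $f-P$ is periodic, where $P(x):=\frac12x\cdot Qx+\alpha\cdot x$.
\end{lem}

\begin{proof}
Since $\R^{n}$ is simply connected, the local equations can be corrected by $\Z$-affine functions so that they glue to one function $f$. Since $D(f)$ is periodic,
\[ f(x+\lambda)-f(x)=q(\lambda)\cdot x+\beta(\lambda),\qquad\lambda\in\Lambda, \]
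with $q(\lambda)\in\Z^{n}$ and $\beta(\lambda)\in\R$. Translating by $\lambda+\mu$ in two steps shows that $q$ is additive and that
\[ \beta(\lambda+\mu)=\beta(\lambda)+\beta(\mu)+q(\lambda)\cdot\mu . \]
Hence $q$ extends to a symmetric matrix $Q$, and $\beta(\lambda)-\frac12\lambda\cdot Q\lambda$ is additive, so it equals $\alpha\cdot\lambda$ for some $\alpha$. Then $P(x+\lambda)-P(x)=f(x+\lambda)-f(x)$.
\end{proof}

From now on we fix $D$, $f$ and $P$. In the notation of \cite{S}, $\mathcal{O}(D)=L(Q,\alpha)$. For a positively oriented basis $\lambda_{1},\ldots,\lambda_{n}$ of $\Lambda$ we put
\[ \det q:=\det(Q\lambda_{1},\ldots,Q\lambda_{n})=V\det Q. \]
This is an integer, denoted by $\det c_{1}(\mathcal{O}(D))$ in \cite{S}.

\subsection{Theta functions}

\begin{dfn}
A \emph{theta function} for $D$ is a regular function $\Theta$ on $\R^{n}$ such that $\Theta-P$ is periodic.
\end{dfn}

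Equivalently, $\Theta$ is regular and $\Theta-f$ descends to $X$. So the members of $|D|$ are exactly the divisors on $X$ defined by theta functions.

Let $M:=\Z^{n}\cap(\alpha+\im Q)$ be the set of integral values of $\nabla P(x)=Qx+\alpha$. It is a union of cosets of $Q\Lambda$. Let $l$ be the number of these cosets. If $M$ is not empty, it is a translate of $\Z^{n}\cap\im Q$, which is the saturation of $Q\Lambda$ in $\Z^{n}$ because $Q\Lambda$ spans $\im Q$. Therefore
\begin{equation}\label{l}
l=\begin{cases}
|(\Cok q)_{\mathrm{tors}}| & \text{if }\alpha\in\im Q+\Z^{n},\\
0&\text{otherwise.}
\end{cases}
\end{equation}
In particular, $l=|\det q|$ when $Q$ is invertible. Choose representatives $a_{1},\ldots,a_{l}$ of the cosets and points $k_{1},\ldots,k_{l}\in\R^{n}$ with $\nabla P(k_{i})=a_{i}$.

\begin{lem}[Maximum principle]\label{max}
If $\Theta$ is a theta function, then $Q$ is positive semidefinite, $l\geq1$, and $\Theta$ is affine near at least one of $k_{1},\ldots,k_{l}$.
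\end{lem}

\begin{proof}
The continuous periodic function $\Theta-P$ has a maximum, which we may assume to be $0$. Let $p$ be any point where it is attained. Near $p$, the function $\Theta$ is a maximum of finitely many $\Z$-affine functions $A$ with $A(p)=\Theta(p)$. Each of them satisfies
\[ A\leq\Theta\leq P\quad\text{near $p$, with equality at $p$}, \]
so each of them is the tangent function of $P$ at $p$. Thus $\Theta$ is affine near $p$, the gradient $\nabla P(p)$ is integral, and the Hessian $Q$ of $P-A$ is positive semidefinite.

Integrality means that $p\in k_{i}+\Lambda+\Ker Q$ for some $i$. On a line with direction in $\Ker Q$, the function $\Theta-P$ is convex and bounded, hence constant. So the maximum is also attained at $k_{i}$, and we may take $p=k_{i}$.
\end{proof}

Conversely, suppose that $Q$ is positive semidefinite. For $a\in M$, let $T_{a}$ be the affine function of slope $a$ tangent to $P$. For any $k$ with $\nabla P(k)=a$ we have
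\begin{equation}\label{tangent}
P(x)-T_{a}(x)=\tfrac12(x-k)\cdot Q(x-k)\ \geq\ c\,|Q(x-k)|^{2}=c\,|\nabla P(x)-a|^{2},
\end{equation}
where $c>0$ depends only on $Q$, as one sees by diagonalizing $Q$. We define
\[ \Theta_{i}:=\max_{a\in a_{i}+Q\Lambda}T_{a},\qquad i=1,\ldots,l. \]
By the inequality in (\ref{tangent}), only finitely many $T_{a}$ contribute on a bounded set, so $\Theta_{i}$ is regular. By the first equality,
\begin{equation}\label{shift}
(T_{a+Q\lambda}-P)(x)=(T_{a}-P)(x-\lambda),\qquad\lambda\in\Lambda,
\end{equation}
so $\Theta_{i}-P$ is periodic. Hence $\Theta_{1},\ldots,\Theta_{l}$ are theta functions.

\subsection{The rank of a divisor}

\begin{dfn}[Cartwright \cite{C}]
The number $h^{0}(X,D)$ is the least $m\geq0$ for which some set of $m$ points of $X$ is contained in no member of $|D|$. In particular, it is $0$ exactly when $|D|$ is empty.
\end{dfn}

\begin{thm}\label{rank}
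If $Q$ is positive semidefinite, then $h^{0}(X,D)=l$. Otherwise $h^{0}(X,D)=0$.
\end{thm}

\begin{proof}
By Lemma \ref{max}, $|D|$ is empty unless $Q$ is positive semidefinite and $l\geq1$. Assume that both conditions hold. By the same lemma, no member of $|D|$ contains the images of all of $k_{1},\ldots,k_{l}$. Thus $h^{0}(X,D)\leq l$.

For the opposite inequality, take any $p_{2},\ldots,p_{l}\in\R^{n}$ and form the tropical determinant
\[ \Theta(x):=\max_{\sigma\in\mathfrak{S}_{l}}\Bigl\{\Theta_{\sigma(1)}(x)+\sum_{j=2}^{l}\Theta_{\sigma(j)}(p_{j})\Bigr\}. \]
It is a finite maximum of theta functions, hence a theta function. If $\sigma$ attains the maximum at $x=p_{j}$, then so does $\sigma\circ(1\ j)$. Therefore $\Theta$ has two supporting affine functions at $p_{j}$ whose slopes lie in the disjoint cosets $a_{\sigma(1)}+Q\Lambda$ and $a_{\sigma(j)}+Q\Lambda$. So $D(\Theta)$ contains all the $l-1$ points $p_{j}$, and $h^{0}(X,D)\geq l$.
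\end{proof}

\subsection{The space of theta functions}\label{secspace}

This section is not used in the proof of the Riemann-Roch inequality. Let $L$ be a tropical line bundle with a regular section other than $-\infty$, and take $D$ to be the divisor of that section. Then $L\cong\mathcal{O}(D)$, and $\Gamma(X,L)$ consists of $-\infty$ and the theta functions for $D$. By Lemma \ref{max}, $Q$ is positive semidefinite and $l\geq1$. Following \cite{S}, we give a theta function the coordinates
\[ \varphi_{i}(\Theta):=\min_{x\in\R^{n}}\{\Theta(x)-\Theta_{i}(x)\},\qquad i=1,\ldots,l. \]

\begin{thm}\label{space}
Every theta function satisfies $\Theta=\max_{i}\{\Theta_{i}+\varphi_{i}(\Theta)\}$. The map $\varphi$ identifies $\Gamma(X,L)\setminus\{-\infty\}$ with a convex polyhedron in $\R^{l}$ of dimension $l=h^{0}(X,D)$. Its quotient by $\R(1,\ldots,1)$, which is $\mathbb{P}(\Gamma(X,L))$, is a compact convex polyhedron.
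\end{thm}

\begin{proof}
Given $x$, take a $\Z$-affine function $A\leq\Theta$ with $A(x)=\Theta(x)$. The quadratic polynomial $P-A$ is bounded below, so it has a critical point. Hence $A=T_{a}+s$ with $s\in\R$ and $a\in a_{i}+Q\Lambda$ for some $i$. The periodic function $\Theta-P$ dominates all $\Lambda$-translates of $A-P$. By (\ref{shift}) we get $\Theta\geq\Theta_{i}+s\geq A$, with equality at $x$. So $s=\varphi_{i}(\Theta)$, which proves the first assertion and the injectivity of $\varphi$.

It follows that $t\in\R^{l}$ lies in the image of $\varphi$ if and only if $\varphi(\max_{j}\{\Theta_{j}+t_{j}\})=t$. This says that there are points $x_{1},\ldots,x_{l}$ with
\begin{equation}\label{witness}
\Theta_{j}(x_{i})+t_{j}\leq\Theta_{i}(x_{i})+t_{i}\quad\text{for all }i,j.
\end{equation}
We are free to move each $x_{i}$ by $\Lambda+\Ker Q$. Using $\Lambda$ and (\ref{shift}), we arrange that $\Theta_{i}(x_{i})=T_{a_{i}}(x_{i})$. Then $c|Q(x_{i}-k_{i})|^{2}\leq\max(P-\Theta_{i})$ by (\ref{tangent}). Using $\Ker Q$, which preserves every $P-T_{a}$, we can therefore move $x_{i}$ into a cube $C$ independent of $t$. Since $T_{a_{i}}\leq\Theta_{i}$, the image of $\varphi$ is exactly the projection of
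\[ \{(t,x_{1},\ldots,x_{l})\in\R^{l}\times C^{l}\mid \Theta_{j}(x_{i})+t_{j}\leq T_{a_{i}}(x_{i})+t_{i}\text{ for all }i,j\}. \]
On $C$, each $\Theta_{j}$ is a maximum of finitely many affine functions. So this set and its projection are convex polyhedra.

By (\ref{tangent}), $\Theta_{j}(k_{i})<P(k_{i})=\Theta_{i}(k_{i})$ for $j\neq i$. Hence (\ref{witness}) holds with $x_{i}=k_{i}$ for all $t$ near $0$, and the dimension is $l$. Finally, (\ref{witness}) gives $t_{j}-t_{i}\leq\max(\Theta_{i}-\Theta_{j})$, so the quotient is compact.
\end{proof}

\section{Riemann-Roch inequality for tropical tori}

\subsection{Intersection number of divisors}

We recall the stable intersection number, which is the one used in \cite{S}; see \cite{AR,M,RST}. Divisors $D_{1},\ldots,D_{n}$ meet \emph{transversally} if each common point is interior to a facet of every $D_{i}$, and the primitive normals $\nu_{1},\ldots,\nu_{n}$ of these facets are linearly independent. In this case $D_{1}\cdots D_{n}$ counts the common points with the multiplicities
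\[ w_{1}\cdots w_{n}\,|\det(\nu_{1},\ldots,\nu_{n})|, \]
where $w_{i}$ is the weight of the $i$th facet. In general, $D_{1}\cdots D_{n}$ is the common value of this count for the translates $D_{i}+v_{i}$ by generic, sufficiently small vectors. The non-generic tuples lie in finitely many polyhedra of positive codimension in $X^{n}$.

By this definition, $(D_{1}+v_{1})\cdots(D_{n}+v_{n})$ is a locally constant function of $v=(v_{1},\ldots,v_{n})\in X^{n}$: if $v'$ is close to $v$, a generic tuple close to $v'$ computes the values at both. Since $X^{n}$ is connected, this function is constant.

\subsection{Self-intersection number of divisors}

Subdivide $X$ into finitely many small convex polytopes, on the lifts of which $f$ is affine. Below, $F$ runs over the $(n-1)$-dimensional cells. Let $|F|$ be the $(n-1)$-dimensional volume of $F$, and let $u_{F}$ be a unit normal, written as a column. When $F$ is crossed in the direction $u_{F}$, the gradient of $f$ jumps by $\omega_{F}u_{F}$ for some $\omega_{F}\in\R$. Thus $\omega_{F}=w|\nu|$ if $F$ lies in a facet of $D$ with weight $w$ and primitive normal $\nu$, and $\omega_{F}=0$ otherwise.

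The next lemma says that the mean of the Hessian of $f$ is $Q$.

\begin{lem}\label{hessian}
We have $\sum_{F}\omega_{F}|F|\,u_{F}u_{F}^{\top}=VQ$.
\end{lem}

\begin{proof}
The function $g=f-P$ is defined on $X$ and has Hessian $-Q$ inside each $n$-dimensional cell $\tau$. By the divergence theorem,
\[ -\vol(\tau)\,Q=\int_{\partial\tau}(\nabla g)\,u^{\top}, \]
where $u$ is the outward unit normal. Sum over all $\tau$. Each $F$ occurs twice, with opposite normals, and $\nabla g$ has the same jump as $\nabla f$. So $F$ contributes $-\omega_{F}|F|\,u_{F}u_{F}^{\top}$ to the right-hand side.
\end{proof}

\begin{thm}\label{self}
Every divisor $D$ on an $n$-dimensional tropical torus satisfies $\frac{1}{n!}D^{n}=\det q\in\Z$.
\end{thm}

\begin{proof}
For cells $F_{1},\ldots,F_{n}$, put $\delta(F_{1},\ldots,F_{n}):=|\det(u_{F_{1}},\ldots,u_{F_{n}})|$. Since translations do not change the intersection number, for almost all $v\in X^{n}$ we have
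\begin{equation}\label{count}
D^{n}=\sum_{F_{1},\ldots,F_{n}}\omega_{F_{1}}\cdots\omega_{F_{n}}\,\delta(F_{1},\ldots,F_{n})\;\#\bigcap_{i=1}^{n}(F_{i}+v_{i}).
\end{equation}

The intersection on the right is in bijection with the fiber over $v$ of the map
\[ X\times F_{1}\times\cdots\times F_{n}\to X^{n},\qquad(x,y_{1},\ldots,y_{n})\mapsto(x-y_{1},\ldots,x-y_{n}) \]
between spaces of dimension $n^{2}$. Split the $i$th factor of the target into the directions tangent and normal to $F_{i}$. Then the differential is block triangular: one diagonal block is minus the identity on the tangent directions, and the other is $x\mapsto(u_{F_{i}}\cdot x)_{i}$. So the absolute value of the Jacobian is $\delta(F_{1},\ldots,F_{n})$, and a change of variables gives
\begin{equation}\label{crofton}
\int_{X^{n}}\#\bigcap_{i=1}^{n}(F_{i}+v_{i})\,dv=V\,|F_{1}|\cdots|F_{n}|\,\delta(F_{1},\ldots,F_{n}).
\end{equation}

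Now integrate (\ref{count}) over $X^{n}$. By (\ref{crofton}), the Cauchy-Binet formula and Lemma \ref{hessian}, in this order,
\begin{align*}
V^{n}D^{n}
&=V\sum_{F_{1},\ldots,F_{n}}\det(u_{F_{1}},\ldots,u_{F_{n}})^{2}\prod_{i=1}^{n}\omega_{F_{i}}|F_{i}|\\
&=V\,n!\,\det\Bigl(\sum_{F}\omega_{F}|F|\,u_{F}u_{F}^{\top}\Bigr)
=V\,n!\,\det(VQ).
\end{align*}
The factor $n!$ appears because the tuples are ordered. Hence $D^{n}=n!\,V\det Q=n!\det q$.
\end{proof}

Formula (\ref{crofton}) is a classical formula of translative integral geometry; see \cite[Appendix]{BCM} for the same change of variables in $\R^{n}$. For $n=2$ it says that the translations making one segment meet another fill a parallelogram.

\begin{exm}
Let $Q=\left(\begin{smallmatrix}2&1\\1&2\end{smallmatrix}\right)$, $\alpha=0$ and $\Lambda=Q^{-1}\Z^{2}$, so that $V=\frac13$ and $l=1$. The divisor $D$ of $\Theta_{1}$ is the image of the boundary of the hexagon $|x|,|y|,|x+y|\leq\frac13$. It misses $k_{1}=0$. Its three edges have the normals $\nu=(1,0),(0,1),(1,1)$, and their contributions $\frac13\nu\nu^{\top}$ to Lemma \ref{hessian} add up to $\frac13Q$. Each of the six ordered pairs of distinct edges contributes $\frac13$ to the mean of (\ref{count}), so $D^{2}=2$.
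\end{exm}

\begin{cor}\label{RR}
Let $D$ be a divisor on a two-dimensional tropical torus $X$, and put $h:=h^{0}(X,D)+h^{0}(X,-D)$. Then $h\geq\frac12D^{2}$. The two sides are as follows.
\begin{itemize}
\item[(1)] If $Q$ is positive or negative definite, then $h=\frac12D^{2}=\det q$.
\item[(2)] If $Q$ is singular, then $D^{2}=0$ and
\[ h=\begin{cases}
|(\Cok q)_{\mathrm{tors}}|&\text{if }Q\neq0\text{ and }\alpha\in\im Q+\Z^{2},\\
2&\text{if }Q=0\text{ and }\alpha\in\Z^{2},\\
0&\text{if }\alpha\notin\im Q+\Z^{2}.
\end{cases} \]
\item[(3)] If $Q$ is indefinite, then $h=0>\frac12D^{2}=\det q$.
\end{itemize}
\end{cor}

\begin{proof}
By Theorem \ref{self}, $\frac12D^{2}=\det q=V\det Q$. As $n=2$, this is positive, zero and negative in the three respective cases. The divisor $-D$ has the polynomial $-P$, and hence the same number $l$. By Theorem \ref{rank}, $h=2l$ if $Q=0$, $h=l$ if exactly one of $Q$ and $-Q$ is positive semidefinite, and $h=0$ if $Q$ is indefinite. The assertions now follow from (\ref{l}).
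\end{proof}

\begin{thebibliography}{99}

\bibitem{AR} L. Allermann and J. Rau, \emph{First steps in tropical intersection theory}, Math. Z. 264 (2010), 633--670.

\bibitem{BN} M. Baker and S. Norine, \emph{Riemann-Roch and Abel-Jacobi theory on a finite graph}, Adv. Math. 215 (2007), 766--788.

\bibitem{BCM} S. Brazitikos, A. Carbery and F. McIntyre, \emph{On some integral-geometric quantities related to transversality, curvature and visibility}, arXiv:2310.12789.

\bibitem{C} D. Cartwright, \emph{A specialization inequality for tropical complexes}, Compos. Math. 157 (2021).

\bibitem{GK} A. Gathmann and M. Kerber, \emph{A Riemann-Roch theorem in tropical geometry}, Math. Z. 259 (2008), 217--230.

\bibitem{GhS} S. Ghosh and F. Shokrieh, \emph{Tropical Poincar\'e bundle, Fourier-Mukai transform, and a generalized Poincar\'e formula}, arXiv:2503.12835.

\bibitem{GrS} A. Gross and F. Shokrieh, \emph{Tautological cycles on tropical Jacobians}, arXiv:1910.07165.

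\bibitem{M} G. Mikhalkin, \emph{Tropical geometry and its applications}, International Congress of Mathematicians, Vol. II, Eur. Math. Soc., 2006, 827--852.

\bibitem{MZ} G. Mikhalkin and I. Zharkov, \emph{Tropical curves, their Jacobians and theta functions}, Contemp. Math. 465 (2008), 203--230.

\bibitem{RST} J. Richter-Gebert, B. Sturmfels and T. Theobald, \emph{First steps in tropical geometry}, Contemp. Math. 377 (2005), 289--317.

\bibitem{S} K. Sumi, \emph{Tropical theta functions and Riemann-Roch inequality for tropical abelian surfaces}, arXiv:1809.10987.

\bibitem{T} Y. Tsutsui, \emph{Graded modules associated with permissible $C^{\infty}$-divisors on tropical manifolds}, arXiv:2306.08905.

\end{thebibliography}

\end{document}
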